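\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\done}{$\diamondsuit$\medskip}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{#1}\medskip}
\newcommand{\subsect}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{center}
\textbf{Non-convex strata in the pants complex of a sphere.}

[Claude. Autonomous unpublished manuscript]
\end{center}

\noindent\textsc{Abstract}: Aramayona, Parlier and Shackleton conjectured that every stratum of the pants graph is totally geodesic. We show that this fails already in genus zero: on a holed sphere, every curve with enough holes on both sides determines a stratum that is not convex. We deduce that the conjecture fails for all but finitely many surfaces. We also give mapping class group invariant edge lengths for which it does hold on every holed sphere.

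\medskip
\noindent\textsc{Keywords}: pants complex; convexity; nearest neighbour interchange; Weil-Petersson metric

\sect{\S1. Introduction.}

Let $\Sigma$ be a compact, connected and orientable surface with mapping class group $\Map(\Sigma)$. The \textit{pants graph} $\PP(\Sigma)$, which goes back to Hatcher-Thurston [HT], has a vertex for each pants decomposition of $\Sigma$ and an edge of length $1$ for each elementary move. We write $d$ for its path metric. The pants decompositions containing a multicurve $Q$ span a subgraph $\PP_Q$, the \textit{stratum} of $Q$, with its own path metric $d_Q$.

By a theorem of Brock [Br], the pants graph is quasi-isometric to Teichm\"uller space with the Weil-Petersson metric. The strata of the completion of that metric are totally geodesic [W], and Aramayona-Parlier-Shackleton [APS1] conjectured the same of every $\PP_Q$; see [A], [TZ] for this form of their conjecture. They proved it when $\PP_Q$ is a Farey graph [APS1], and for certain products of two Farey graphs, from which they built convex planes [APS2]. Taylor-Zupan [TZ] proved it for all products of Farey graphs; see also Est\'evez [E].

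On \textit{planar} surfaces, those of genus zero, there is further evidence. Here Aramayona-Lecuire-Parlier-Shackleton [ALPS] proved the conjecture whenever just one complementary component of $Q$ is not a pair of pants. They also showed that every stratum becomes convex once disjoint moves may be made simultaneously.

Our main result is that the conjecture is false for planar surfaces, and that it fails by a definite factor. For a mapping class $f$ we write $\|f\|=\lim_p d(\mu,f^p\mu)/p$ for its stable translation length. If $f$ preserves $Q$, we define $\|f\|_Q$ in the same way using $d_Q$.

\begin{theorem}\label{main}
There exist constants $\kappa_0$ and $\lambda>1$ with the following property. Let $Q$ be a multicurve on $\Sigma$ whose complement has two planar components of complexity at least $\kappa_0$. Then some $f\in\Map(\Sigma)$ fixing every curve of $Q$ satisfies $\|f\|_Q>0$ and $\|f\|_Q\geq\lambda\|f\|$. In particular, $\PP_Q$ is not convex in $\PP(\Sigma)$.
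\end{theorem}

By the result of [ALPS], one large component would not be enough. Our $\kappa_0$ is enormous, and we do not know its least value.

The closest earlier work concerns trees. Li-Tromp-Zhang [LTZ] showed that a shortest sequence of nearest neighbour interchanges between two labelled trees may have to destroy a split common to both. They merge the two sides, sort them together and separate them again. We borrow the idea of doing two tasks at once. Their procedure does not lift to the pants graph, however, because moving holes in pairs links the holes of one side with those of the other.

Instead we place the holes along the equator of a sphere, and set one task in each hemisphere. A single move can then advance both tasks. The difficulty is that the cost of the first task must be known almost exactly, although it may not prescribe any of the curves that are to be shared. This is achieved in the next theorem, whose terms are defined in \S2.

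\begin{theorem}\label{lists}
There exist positive integers $n$ and $N$, a planar surface $\Sigma_0$, and disjoint subsurfaces $D_A$ and $D_B$, each cut off by a curve, with the following properties. The sets $A$ and $B$ of holes of $\Sigma_0$ lying in $D_A$ and $D_B$ together omit exactly one hole. Each of $D_A$ and $D_B$ carries a linked list of curves, and:
\begin{enumerate}
\item[(i)] every walk on $A$ serving the first list has length at least $N-44n$;
\item[(ii)] every walk on $B$ serving the second list has length at least $100n$;
\item[(iii)] some closed path in $\PP(\Sigma_0)$ of length at most $N+38n$ visits the curves of each list in order.
\end{enumerate}
\end{theorem}

Theorem \ref{main} has two consequences. The first shows that the construction of convex planes in [APS2] does not extend to larger subsurfaces.

\begin{corollary}\label{planar}
Let $\Sigma$ be planar, and let $\alpha$ be a curve with at least $\kappa_0+2$ holes on each side. Then $\PP_\alpha$ is not convex. It contains a rectangular grid which is not convex, although all its rows and columns are geodesics of $\PP(\Sigma)$.
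\end{corollary}

The second uses Lecuire's observation [ALPS] that the conjecture is equivalent to the finiteness of the set of geodesics between any two vertices.

\begin{corollary}\label{all}
For all but finitely many surfaces $\Sigma$, the graph $\PP(\Sigma)$ has a non-convex stratum, and has two vertices joined by infinitely many geodesics.
\end{corollary}

Finally, in genus zero the conjecture can be repaired by changing only the lengths of the edges. An elementary move on a planar surface takes place in a $4$-holed sphere, which divides the holes of $\Sigma$ into four sets. We call the product of their cardinalities the \textit{quartet length} of the move. It is invariant under $\Map(\Sigma)$.

\begin{theorem}\label{quartet}
Let $\Sigma$ be planar, and give each edge of $\PP(\Sigma)$ its quartet length. Then every stratum is totally geodesic.
\end{theorem}

The paper is organised as follows. In \S2 we fix our terminology and state the results we quote. We prove Theorem \ref{lists} in \S3, and in \S4 we use high powers of Dehn twists to deduce Theorem \ref{main}. The corollaries are proved in \S5, and Theorem \ref{quartet} in \S6.

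\sect{\S2. Background and definitions.}

\subsect{\S2.1. Curves and strata.} A \textit{hole} is a boundary component. A \textit{curve} is the free homotopy class of a non-trivial and non-peripheral simple loop. We write $\iota$ for intersection number and $\tau_c$ for the Dehn twist about $c$. A \textit{multicurve} is a set of distinct and disjoint curves, and a \textit{pants decomposition} is a maximal one. Its cardinality is the \textit{complexity} $\kappa(\Sigma)$. An \textit{elementary move} replaces one curve by another, the two meeting twice in a $4$-holed sphere or once in a $1$-holed torus. A path \textit{visits} a curve at any vertex containing that curve.

A subgraph is \textit{convex} if it contains some geodesic between any two of its vertices, and \textit{totally geodesic} if it contains every such geodesic. The stratum $\PP_Q$ is the product of the pants graphs of the complementary components of $Q$, and $d_Q$ is the sum of their metrics.

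\subsect{\S2.2. Trees.} A \textit{tree on} a finite set $V$ is a tree whose leaves are labelled bijectively by $V$ and whose other vertices are trivalent. Each edge determines a \textit{split} of $V$ into two sets, and the tree \textit{displays} both. We identify an edge with its split, and a trivalent vertex with the partition of $V$ into its three \textit{branches}. Two subsets $S$ and $S'$ \textit{cross} if $S\cap S'$, $S- S'$, $S'- S$ and $V-(S\cup S')$ are all non-empty. No tree displays two crossing sets.

An internal edge has four subtrees hanging from it, whose leaf sets $V_1,\dots,V_4$ we call \textit{blocks}. An \textit{interchange} replaces the split $V_1\cup V_2\,|\,V_3\cup V_4$ by $V_1\cup V_3\,|\,V_2\cup V_4$. It destroys one edge and two vertices, and keeps all the others.

For $U\subset V$ with $|U|\geq3$, we denote by $T|U$ the tree on $U$ spanned by those leaves of $T$. An interchange of $T$ induces an interchange of $T|U$ if all four blocks meet $U$, and otherwise leaves $T|U$ unchanged.

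We need the following count, proved in [LTZ] using the encodings of Sleator-Tarjan-Thurston [STT]:
\begin{quote}
\textit{There is a constant $C$ such that at most $C^{|V|+\ell}$ trees on $V$ are within $\ell$ interchanges of any given one.}
\end{quote}

\subsect{\S2.3. Walks and lists.} A \textit{walk on $V$} is a finite sequence $(T_t)$ of trees on $V$, consecutive ones being equal or related by an interchange. Its \textit{length} is the number of interchanges. For a time interval $I$, let $\ell_I(U)$ be the length of the walk $(T_t|U)_{t\in I}$. We omit $I$ when it is the whole interval.

The \textit{position} of $x\in U$ is the partition of $U-x$ into the other two branches at the vertex of $T_t|U$ adjacent to $x$. A \textit{step of $x$ in $U$} is an interchange of $T_t|U$ having $\{x\}$ as a block. The position of $x$ changes exactly at its steps, and for $|U|\geq4$ the number of these during $I$ is $\ell_I(U)-\ell_I(U-x)$. We shall bound lengths from below by deleting leaves one at a time and counting their steps, much as Pournin [P] does for flips in polygons.

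A walk \textit{serves} a list $S_1,\dots,S_r$ of subsets of $V$ if there are times $t_1,\dots,t_r$ such that $T_{t_i}$ displays $S_i$, and $t_i<t_j$ whenever $i<j$ and $S_i$ crosses $S_j$. The list is \textit{linked} if:
\begin{itemize}
\item each entry but the first crosses an earlier entry, and each entry but the last crosses a later one;
\item the last entry crosses the first;
\item when the list is repeated periodically, any two entries defining the same split have an entry crossing them in between.
\end{itemize}

Let $V$ be a set of holes of a planar surface $Y$. Restricting the dual tree of a pants decomposition to $V$ turns a path in $\PP(Y)$ into a walk on $V$ of no greater length. Each curve on $Y$ splits $V$, and curves whose splits cross must intersect. We apply the above terms to lists of curves by way of their splits.

\subsect{\S2.4. Annular projections.} For a curve $\gamma$ and a set of curves $\nu$, let $\pi_\gamma(\nu)$ be the projection of $\nu$ to the annulus about $\gamma$, after Masur-Minsky [MM]. It is non-empty exactly when some curve of $\nu$ intersects $\gamma$. Let $d_\gamma(\nu,\nu')$ be the diameter of $\pi_\gamma(\nu)\cup\pi_\gamma(\nu')$. For non-empty projections this satisfies the triangle inequality, and it is equivariant under mapping classes.

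Fix a bound on the pairwise intersection numbers within $\nu$. There is then a constant $E\geq1$ such that, whenever the projections involved are non-empty:
\begin{enumerate}
\item[(a)] $\pi_\gamma(\nu)$ has diameter at most $E$;
\item[(b)] $d_\gamma(\nu,\tau_\gamma^K\nu)\geq K-E$ for $K\geq1$;
\item[(c)] if $\iota(\gamma,\gamma')>0$, then $\min\{d_\gamma(\gamma',\nu),\,d_{\gamma'}(\gamma,\nu)\}\leq E$.
\end{enumerate}
For (a) and (b) see [MM]. Statement (c) is Behrstock's inequality [Be]; see [Man] for the case of annuli.

\sect{\S3. A proof of Theorem \ref{lists}.}

We construct the two lists first as lists of sets, and realise them by curves in \S3.4. The following observation is used repeatedly.

\begin{lemma}\label{two}
Let $h,u,v\in U$ and $x\in U-\{h,u,v\}$, where $|U|\geq4$ and possibly $u=v$. If $T_t|U$ displays $\{h,u\}$, $\{h,x\}$ and $\{h,v\}$ in this order during $I$, then $\ell_I(U)\geq\ell_I(U-x)+2$.
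\end{lemma}

\pf At the second of these times the position of $x$ has $\{h\}$ as a part. At the other two it does not, since $\{h,x\}$ crosses both $\{h,u\}$ and $\{h,v\}$. So $x$ makes at least two steps. \done

\subsect{\S3.1. The second list.} Let $B=\{b_0,\dots,b_{n-1}\}$ and $m=2n-2$.

\begin{lemma}\label{second}
For large $n$ there are $k_1,\dots,k_m\in\{1,\dots,n-1\}$ such that the list $\{b_0,b_{k_1}\},\dots,\{b_0,b_{k_m}\}$ is linked, and every walk serving it has length at least $100n$.
\end{lemma}

\pf For an ordering $\pi=(\pi_1,\dots,\pi_{n-1})$ of $1,\dots,n-1$, let $T_\pi$ be the tree on $B$ displaying all the sets $\{b_0,b_{\pi_1},\dots,b_{\pi_i}\}$ with $i\leq n-3$. We claim that if a walk of length $\ell$ displays $\{b_0,b_{\pi_1}\},\dots,\{b_0,b_{\pi_{n-1}}\}$ in order, then its initial tree is within $\ell$ interchanges of $T_\pi$.

For a tree $T$ and $0\leq i\leq n-3$, form $T^{(i)}$ by deleting the leaves $b_{\pi_1},\dots,b_{\pi_i}$ and then replacing $b_0$ by the subtree of $T_\pi$ on $b_0,b_{\pi_1},\dots,b_{\pi_i}$. Then $T^{(0)}=T$ and $T^{(n-3)}=T_\pi$, while $T^{(i-1)}=T^{(i)}$ whenever $T$ displays $\{b_0,b_{\pi_i}\}$. An interchange of $T$ changes $T^{(i)}$ by at most one interchange. Following the walk, and raising $i$ as each pair is displayed, proves the claim.

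The orderings with $\pi_1=n-1$ and $\pi_{n-1}=1$ give $(n-3)!$ distinct trees $T_\pi$. For large $n$ this exceeds $C^{101n}$, so one of them is more than $100n$ interchanges from $T_{\rm id}$. Take
$$(k_1,\dots,k_m)=(n-1,n-2,\dots,1,\pi_1,\dots,\pi_{n-1}).$$
Cyclically consecutive entries are distinct and so cross. Hence the list is linked, and can only be served in order. Cut a walk serving it at the time of the $(n-1)$st entry, and apply the claim to the first part reversed and to the second part. This joins $T_{\rm id}$ to $T_\pi$ by at most as many interchanges as the walk has. \done

We fix such an $n\geq5$ and such a sequence $k_1,\dots,k_m$.

\subsect{\S3.2. The first list.} The set $A$ is the disjoint union of $n+1$ \textit{arms}
$$\{h_k,\ x_{k,1},\dots,x_{k,W},\ y_k,\ a_k\},\qquad 0\leq k\leq n,$$
where $W$ is chosen below. We call $h_k$ the \textit{head} of arm $k$, and the elements of $X_k=\{x_{k,1},\dots,x_{k,W}\}$ its \textit{tokens}. Let $Z$ be the set of all $h_k$, $y_k$ and $a_k$.

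The purpose of an arm is to trap $a_k$ at the far end of a long row of tokens. It must then travel with its head, even though it seldom appears in the list. In \S3.4 we shall attach $b_k$ to it.

A \textit{cycle} is the list of the $m$ pairs $\{h_0,h_j\}$ with $j=1,2,\dots,n,n-1,\dots,2$. We begin with $s=4m+4$ consecutive cycles, and call their $M=ms$ entries the \textit{main entries}.

Between any two successive main entries containing $h_k$ we insert a \textit{round} of arm $k$. We say that these main entries \textit{open} and \textit{close} the round. The round is written directly after the entry that opens it, a round of arm $0$ coming first when two are opened together. Suppressing $k$, a round is either a \textit{sweep}
$$\{h,x_1\},\dots,\{h,x_W\},\ \{h,y\},\ \{h,x_W\},\dots,\{h,x_1\}$$
or a \textit{retraction}
$$\{h,x_1\},\ \{h,x_1,x_2\},\ \dots,\ \{h,x_1,\dots,x_W\}.$$
For $1\leq i\leq m$, the two rounds opened by the first entry $\{h_0,h_{k_i}\}$ of cycle $4i$ are retractions. All other rounds are sweeps.

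A \textit{run} is a maximal sequence of consecutive sweeps in one arm. There are $n+1+2m=5n-3$ runs. Directly after the first sweep of each run of arm $k$, we insert the entry $\{y_k,a_k\}$. This completes the list.

A retraction opened in cycle $4i$ is closed by the end of cycle $4i+1$. Hence every run spans cycles $4i+2$ and $4i+3$ for some $0\leq i\leq m$, and contains at least two sweeps.

The list is linked. Indeed, cyclically consecutive main entries cross, and each entry of a round crosses the main entries opening and closing it. Each $\{y_k,a_k\}$ crosses $\{h_k,y_k\}$ in the sweeps before and after it. Two equal entries within one sweep are separated by $\{h_k,y_k\}$, which crosses them. These remarks give all three conditions.

There are $2M-(n+1)$ rounds, so the number of sweeps is
$$\Omega=2M-(n+1)-2m.$$
The number $\Delta=2\Omega+6M$ does not depend on $W$, and we set $W=20n\Delta$. Let $R_k$ be the number of entries meeting $X_k$, and set
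$$R=\sum_k R_k,\qquad N=2R+\Delta.$$

\subsect{\S3.3. The lower bound.} Fix a walk on $A$ serving the first list, with a choice of serving times. To prove (i) we may assume
\begin{equation}\label{assume}
\ell(A)\leq N.
\end{equation}
Each round occupies the time interval between its opening and closing entries, and each run occupies the union of the intervals of its sweeps. The entries of a sweep are served in order. The interval of a sweep is divided at $\{h_k,y_k\}$ into two \textit{passes}.

For $0\leq i\leq m$, let $J_i$ be the interval from the first main entry of cycle $4i+2$ to the last main entry of cycle $4i+3$. Every run contains some $J_i$. Every $J_i$ lies within a run of each arm, and contains a whole sweep of each arm.

\begin{lemma}\label{tokens}
Let $Z\cup X_k\subset U\subset A$, and let $I$ be a pass or a retraction of arm $k$. Then $\ell_I(U)\geq\ell_I(U-X_k)+2W$. Consequently $\ell(U)\geq\ell(U-X_k)+2R_k$.
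\end{lemma}

\pf Delete $x_{k,1},\dots,x_{k,W}$ in this order. When $x_{k,i}$ is about to be deleted, some entry served during $I$ restricts to $\{h_k,x_{k,i}\}$. At both ends of $I$ the tree displays a pair consisting of $h_k$ and another element of $Z$. So Lemma \ref{two} applies at each deletion. The second statement follows by summing, since each pass and each retraction has $W$ entries meeting $X_k$. \done

The next lemma is the heart of the proof.

\begin{lemma}\label{trap}
At every time $t$ in a run of arm $k$, the tree $T_t|(Z-h_k)$ displays $\{y_k,a_k\}$.
\end{lemma}

\pf Let $I$ be the interval of the run, and write $h=h_k$, $y=y_k$ and $U=Z\cup X_k$. Deleting the tokens of the other arms, Lemma \ref{tokens} and (\ref{assume}) give $\ell(U)\leq 2R_k+\Delta$. For a pass $J$ of the run, put $e_J=\ell_J(U)-2W$. Applying Lemma \ref{tokens} to all rounds of arm $k$, we get
\begin{equation}\label{excess}
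e_J\geq0,\qquad\sum_J e_J\leq\Delta.
\end{equation}

\textit{Step 1: the tree $T'_t=T_t|(U-h)$ undergoes at most $2\Delta$ interchanges during $I$.}

Consider a pass $J$. It displays pairs $\{h,z_0\},\dots,\{h,z_{W+1}\}$ at times $t_0<\dots<t_{W+1}$, where $z_1,\dots,z_W$ are the tokens. The head makes at least one step in $U$ during each interval $[t_i,t_{i+1}]$. Call $i\in\{1,\dots,W-1\}$ a \textit{shortcut} if it makes exactly one. Such a step has $\{h\}$, $\{z_i\}$ and $\{z_{i+1}\}$ as three of its blocks. Directly after it, the position of $z_i$ has $\{h,z_{i+1}\}$ as a part.

Now delete $z_1,\dots,z_W$ in this order. By Lemma \ref{two}, each makes at least two steps in the set from which it is deleted. If $i$ is a shortcut, then $z_i$ makes at least three. To see this, note that its position does not have $\{h\}$ as a part at $t_0$, and does at $t_i$. It has $\{h,z_{i+1}\}$ as a part directly after the step of $h$, and does not at $t_{W+1}$.

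It follows that there are at most $e_J$ shortcuts. So $h$ makes at least $2W-e_J$ steps in $U$ during $J$, and
$$\ell_J(U-h)\leq(2W+e_J)-(2W-e_J)=2e_J.$$
Summing and using (\ref{excess}) completes Step 1.

Call a vertex or an edge \textit{permanent} if it belongs to $T'_t$ for all $t\in I$. Call a head $q$ a \textit{partner} if $\{h,q\}$ opens or closes a sweep of the run. The only partner is $h_0$ if $k\geq1$, and the partners are $h_1,\dots,h_n$ if $k=0$.

\textit{Step 2: some permanent internal edge separates $y$ from every partner.}

Each $T'_t$ has exactly $W-2$ vertices with a token in all three branches. Let $\Pi$ be the set of permanent vertices of this kind. By Step 1, $|\Pi|\geq W-2-4\Delta$.

Let $v\in\Pi$, and choose one token in each of its branches. The restriction of $T_t$ to $h$ and these three tokens records the branch of $v$ to which $h$ is attached. That branch can change only at an interchange of $T_t|U$ which puts these four leaves in different blocks. The block containing $h$ must then be $\{h\}$, since otherwise the interchange would destroy $v$ in $T'_t$. The other three blocks are therefore the branches of $v$. In particular, different vertices of $\Pi$ account for different interchanges.

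Let $q$ be a partner, and take a pass between $\{h,q\}$ and $\{h,y\}$. During this pass $h$ is attached to each of the three branches of $v$. So it changes branch at least twice, and at least three times if $q$ and $y$ lie in the same branch. The pass has at most $2W+\Delta$ interchanges. Hence the number of $v\in\Pi$ not separating $q$ from $y$ is at most
$$2W+\Delta-2|\Pi|\leq9\Delta+4.$$

There are at most $n$ partners. So at least $W-2-4\Delta-n(9\Delta+4)$ vertices separate $y$ from all of them. In the first tree $T'_t$ of the run, these vertices lie on the common initial segment of the paths from $y$ to the partners. This segment therefore contains at least
$$W-3-4\Delta-n(9\Delta+4)>2\Delta$$
internal edges. By Step 1, one of them is permanent.

\textit{Step 3: conclusion.}

Let $S\,|\,S'$ be the split of $U-h$ found in Step 2, with $y\in S$. Both sides have at least two elements. So any pair in $U-h$ which is displayed at some time in $I$ lies on one side. The pair $\{y_k,a_k\}$ is displayed during $I$, and so $a_k\in S$. The partners lie in $S'$. Since $I$ contains some $J_i$, every $\{h_0,h_j\}$ and every $\{h_j,y_j\}$ is displayed during $I$. Thus
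\begin{equation}\label{sides}
y_k,a_k\in S,\qquad h_j,y_j\in S'\ \text{ for all } j\neq k.
\end{equation}

Suppose $a_j\in S$ for some $j\neq k$. Choose $t\in J_i$ and an index $l\notin\{j,k\}$. By (\ref{sides}), the restriction of $T_t$ to $\{y_k,a_j,y_j,h_l\}$ displays $\{y_k,a_j\}$. By (\ref{sides}) for the run of arm $j$ containing $J_i$, it also displays $\{y_j,a_j\}$. These two pairs cross, a contradiction. Hence $S\cap Z=\{y_k,a_k\}$. \done

We can now count. Lemma \ref{tokens} gives $\ell(A)\geq2R+\ell(Z)$, and we delete the elements of $Z$ in three groups.

First delete $a_0,\dots,a_n$. At the start and at the end of a sweep of arm $k$, the head $h_k$ is paired with another head. By Lemma \ref{trap}, the position of $a_k$ then has $\{y_k\}$ as a part. When $\{h_k,y_k\}$ is displayed, it does not. So $a_k$ makes at least two steps in each sweep of its arm, giving $2\Omega$ steps in all.

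Next delete $y_0,\dots,y_n$. By Lemma \ref{two}, this gives another $2\Omega$ steps.

Finally delete $h_2,\dots,h_{n-1}$. The entries $\{h_0,h_1\}$ and $\{h_0,h_n\}$ alternate and bound $2s-1$ intervals. Each $\{h_0,h_j\}$ with $2\leq j\leq n-1$ is displayed in every one of these. Lemma \ref{two} gives $2(n-2)(2s-1)$ steps.

Since $m=2n-2$ and $s=8n-4$, we have
$$2\Omega=4M-10n+6,\qquad 2(n-2)(2s-1)=2M-34n+20.$$
Therefore
$$\ell(A)\geq2R+2\Omega+6M-44n+26\geq N-44n,$$
which is (i).

\subsect{\S3.4. The closed path.} Introduce one more label $b_n$. Mark points on the equator of a sphere in the cyclic order $\hat A_0,\dots,\hat A_n$, where
$$\hat A_k=(h_k,\ x_{k,1},\dots,x_{k,W},\ y_k,\ a_k,\ b_k).$$
Removing a small disc about each marked point gives $\Sigma_0$.

Regard each closed hemisphere as a round Euclidean disc. For a set $S$ of marked points, let $[S]^+$ be the boundary of a regular neighbourhood of the convex hull of $S$ in the upper hemisphere. Define $[S]^-$ in the same way using the lower hemisphere. Curves of the same sign are disjoint if the hulls are nested or disjoint. If $S$ is an interval in the cyclic order, then both curves coincide with those of the complementary interval, and we write $[S]$.

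The upper hull of $A$ is disjoint from the lower hull of $B$. Let $D_A$ be the side of $[A]^+$ containing $A$, and let $D_B$ be the side of $[B]^-$ containing $B$. These subsurfaces are disjoint, and omit only the hole $b_n$. We realise each entry $S$ of the first list by $[S]^+\subset D_A$, and each entry $S$ of the second by $[S]^-\subset D_B$.

Our moves all have the following form. Fix a sign. Suppose $S_1,S_2,S_3$ have disjoint hulls and do not contain all the marked points. Suppose also that the hull of $S_1\cup S_2$ misses that of $S_3$, and that the hull of $S_2\cup S_3$ misses that of $S_1$. The curves of $S_1$, $S_2$, $S_3$ and $S_1\cup S_2\cup S_3$ bound a $4$-holed sphere. Chords from a point of $S_2$ to points of $S_1$ and $S_3$ give two disjoint arcs in it, from its second hole to its first and third. So the curves of $S_1\cup S_2$ and $S_2\cup S_3$ meet exactly twice. We write $\langle S_1,S_2,S_3\rangle$ for the elementary move replacing the former by the latter. The sign is $+$ unless stated otherwise, and in each use the conditions can be read from the cyclic order.

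For $0\leq i\leq W$ put
$$H_{k,i}=\{h_k,x_{k,1},\dots,x_{k,i}\},\qquad F_{k,i}=\hat A_k-H_{k,i}.$$
Arm $k$ is \textit{at rest} if the pants decomposition contains $[\hat A_k]$, $[F_{k,0}],\dots,[F_{k,W}]$ and $[\{a_k,b_k\}]$. Put $L_j=\hat A_1\cup\dots\cup\hat A_j$ and $G_j=\hat A_j\cup\dots\cup\hat A_n$. For $1\leq j\leq n-1$, let $\sigma_j$ be the pants decomposition with every arm at rest and containing
$$[L_1],\dots,[L_j],\ [G_{j+1}],\dots,[G_n].$$
The path starts at $\sigma_1$ and works through the first list, as follows.

\textit{Main entries.} For $2\leq j\leq n-1$, the two moves
\begin{equation}\label{spine}
\langle G_{j+1},\hat A_j,\hat A_0\rangle,\qquad\langle\hat A_0,\hat A_j,L_{j-1}\rangle
\end{equation}
lead from $\sigma_{j-1}$ to $\sigma_j$, through a vertex containing $[\hat A_0\cup\hat A_j]^+$. We make them forwards in the first half of each cycle and backwards in the second. For $j=1$ and $j=n$ this curve already belongs to $\sigma_1$ and $\sigma_{n-1}$ respectively. While it is present, we visit $[\{h_0,h_j\}]^+$ by the moves $\langle F_{j,0},h_j,\hat A_0\rangle$ and $\langle F_{0,0},h_0,h_j\rangle$, and then undo these two. Each main entry costs at most $6$ moves, and each cycle ends at $\sigma_1$.

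\textit{Sweeps.} We suppress $k$. For $i=1,\dots,W$ make the moves $\langle F_i,x_i,h\rangle$ and $\langle x_i,h,F_i\rangle$. The first visits $[\{h,x_i\}]^+$, and the second replaces it by $[\{h\}\cup F_i]^+$. Then visit $[\{h,y\}]^+$ by the move $\langle\{a,b\},y,h\rangle$, and undo all these moves in reverse order. This costs $4W+2$ moves.

\textit{Entries $\{y,a\}$.} Make the move $\langle b,a,y\rangle$ and undo it. This costs $2$ moves.

\textit{Retractions.} The moves $\langle F_i,x_i,H_{i-1}\rangle$ for $i=1,\dots,W$ visit $[H_1],\dots,[H_W]$. Retractions come in pairs, in arm $0$ and in arm $k=k_i$. We make these moves in both arms, then make the detour described next, and then undo them. Each retraction costs $2W$ moves.

\textit{The second list.} The detour starts from $\sigma_{k-1}$ or $\sigma_k$ with arms $0$ and $k$ retracted. Every curve present is the curve of an interval, so we may now use the lower hemisphere. At most one move, the mirror image of a move in (\ref{spine}) or of its inverse, produces $[\hat A_0\cup\hat A_k]^-$. The six moves of sign $-$
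$$\langle H_{k,W},F_{k,W},\hat A_0\rangle,\quad\langle y_k,\{a_k,b_k\},\hat A_0\rangle,\quad\langle a_k,b_k,\hat A_0\rangle,$$
$$\langle H_{0,W},F_{0,W},b_k\rangle,\quad\langle y_0,\{a_0,b_0\},b_k\rangle,\quad\langle a_0,b_0,b_k\rangle$$
then produce $[\{b_0,b_k\}]^-$, and we return the same way. The detour costs at most $14$ moves.

The resulting path is closed, and visits both lists in order. The rounds cost $2R+2\Omega$ moves in all, so its length is at most
$$2R+2\Omega+6M+2(5n-3)+14m\leq N+38n.$$
This is (iii). As (ii) is Lemma \ref{second}, Theorem \ref{lists} is proved. \done

\sect{\S4. A proof of Theorem \ref{main}.}

Dehn twists about the curves of a path cost nothing in the pants graph, but large twists force any competing path to visit the same curves. The next lemma makes this precise. Its first step follows the method of Clay-Leininger-Mangahas [CLM].

\begin{lemma}\label{twist}
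Let $V$ be a set of holes of a planar surface $Y$, and let $c_1,\dots,c_r$ be curves on $Y$ whose splits of $V$ form a linked list. Suppose every walk on $V$ serving this list has length at least $L\geq1$. Let $\mu$ be a vertex of $\PP(Y)$. For all large $K$, the mapping class $f=\tau_{c_1}^K\cdots\tau_{c_r}^K$ satisfies $d(\mu,f^p\mu)\geq p(L-1)$ for every $p\geq1$.
\end{lemma}

\pf Extend the $c_i$ periodically to $i\in\mathbb Z$, and define $g_i$ by $g_0=1$ and $g_i=g_{i-1}\tau_{c_i}^K$. Choose a finite filling set of curves $\omega$ containing $\mu$ and all the $c_i$. Put
$$\omega_i=g_i\omega,\qquad\gamma_i=g_{i-1}c_i=g_ic_i,\qquad d_i=d_{\gamma_i}.$$
Then $\gamma_i\in\omega_{i-1}\cap\omega_i$, and $\gamma_i$ splits $V$ as $c_i$ does. Choose $E$ as in \S2.4, valid for the images of $\omega$ and for unions of two adjacent pants decompositions. It does not depend on $K$. By (b), $d_i(\omega_{i-1},\omega_i)\geq K-E$.

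We first find $D\geq E$, independent of $K$, such that for large $K$
\begin{equation}\label{beforeafter}
d_i(\omega_{i-1},\omega_l)\leq D\ \text{ for } l<i,\qquad d_i(\omega_i,\omega_l)\leq D\ \text{ for } l\geq i.
\end{equation}
The two statements are symmetric, and we prove the second by induction on $l-i$. Let $j>i$ be least with $\iota(c_i,c_j)>0$. As the list is linked, $j<i+r$, and each $c_l$ with $i<l<j$ is distinct from $c_i$. For such an $l$, choose a curve $\delta$ intersecting $c_i$ and disjoint from $c_l$. Then
$$d_i(\omega_{l-1},\omega_l)=d_{c_i}(\omega,\tau_{c_l}^K\omega)\leq2d_{c_i}(\omega,\delta).$$
So $d_i(\omega_i,\omega_l)\leq D_0$ for $i\leq l<j$, with $D_0$ independent of $i$ and $K$. Set $D=D_0+E$. The curves $\gamma_i$ and $\gamma_j$ both lie in $\omega_{j-1}$, and they intersect. For $l\geq j$, the induction hypothesis gives $d_j(\gamma_i,\omega_l)\geq K-2E-D>E$. By (c) we have $d_i(\gamma_j,\omega_l)\leq E$, and (\ref{beforeafter}) follows.

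In particular, the $\gamma_i$ are pairwise distinct for large $K$, because $d_i(\omega_{j-1},\omega_j)\leq2D$ whenever $j\neq i$.

Let $\nu_0,\dots,\nu_\ell$ be a path from $\mu$ to $f^p\mu$. For $1\leq i\leq pr$, put $\phi_i(t)=\infty$ if $\gamma_i\in\nu_t$, and $\phi_i(t)=d_i(\omega_{i-1},\nu_t)$ otherwise. Consecutive finite values differ by at most $E$. By (\ref{beforeafter}), $\phi_i(0)$ is infinite or at most $D$, and $\phi_i(\ell)\geq K-E-D\geq K/2$. We claim that
\begin{equation}\label{order}
i<j,\quad\iota(\gamma_i,\gamma_j)>0,\quad\phi_j(t)\geq K/4\quad\Longrightarrow\quad\phi_i(t)\geq K/2.
\end{equation}
Indeed, (\ref{beforeafter}) gives $d_j(\omega_{j-1},\gamma_i)\leq D$ and $d_i(\omega_{i-1},\gamma_j)\geq K-E-D$. If $\gamma_j\in\nu_t$, then $d_i(\gamma_j,\nu_t)\leq E$ by (a). Otherwise $d_j(\gamma_i,\nu_t)\geq K/4-D>E$, so that $\gamma_i\notin\nu_t$ by (a) and $d_i(\gamma_j,\nu_t)\leq E$ by (c). In both cases $\phi_i(t)\geq K-2E-D\geq K/2$.

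Let $t_i$ be the first time at which $\phi_i\geq K/2$. By (\ref{order}), $t_i\leq t_j$ whenever $i<j$ and the splits of $c_i$ and $c_j$ cross. Since the list is linked, the times belonging to the $p$ successive periods lie in $p$ intervals with disjoint interiors.

Call $i$ \textit{missed} if $\gamma_i\notin\nu_{t_i}$. In that case $\phi_i$ is finite up to time $t_i$. For large $K$ there are then at least $K/(5E)$ times $t\geq1$ with $K/4\leq\phi_i(t)<K/2$. By (\ref{order}), the curves $\gamma_i$ satisfying these inequalities at any one time are disjoint, so there are at most $\kappa(Y)$ of them. Thus at most $5E\kappa(Y)\ell/K$ indices are missed.

In each period with no missed index, the walk on $V$ serves the list. Therefore
$$\ell\geq L\bigl(p-5E\kappa(Y)\ell/K\bigr).$$
Take $K\geq5E\kappa(Y)L^2$. Then either $\ell\geq pL$, or this inequality gives $\ell\geq pL-p$. \done

We turn to Theorem \ref{main}. Take the data of Theorem \ref{lists}, and set
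$$\kappa_0=\max\{|A|,|B|\},\qquad\lambda=\frac{N+56n-2}{N+38n}>1.$$
Let $Y_1$ and $Y_2$ be planar components of the complement of $Q$, each of complexity at least $\kappa_0$. Join them by an embedded arc whose interior misses both. Each $Y_i$ has at least $\kappa_0+3$ holes. So we can cut off, by curves, a copy of $D_A$ in $Y_1$ and a copy of $D_B$ in $Y_2$, neither containing a hole at which the arc ends.

Extend the arc to join these two copies. Together with a band along the arc they form a copy of $\Sigma_0$. Its remaining boundary component is non-trivial, because the two cutting curves are not isotopic. Hence $\Sigma_0$ is incompressible in $\Sigma$. Adding a fixed multicurve turns the closed path of Theorem \ref{lists} into a closed path in $\PP(\Sigma)$, based at a vertex $\sigma$.

Let $f_1$ and $f_2$ be the products of $K$th powers of twists along the first and second lists, and put $f=f_1f_2$. This mapping class fixes every curve of $Q$. For large $K$, Lemma \ref{twist} applied in $Y_1$ and in $Y_2$ gives
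$$\|f\|_Q\geq(N-44n-1)+(100n-1)=N+56n-2.$$

Now let $c_1,\dots,c_r$ be the curves of both lists, in the order in which the closed path visits them. Twists in $D_A$ commute with twists in $D_B$, so $f=\tau_{c_1}^K\cdots\tau_{c_r}^K$. Apply $\tau_{c_1}^K\cdots\tau_{c_i}^K$ to the part of the path between its $i$th visit and the next, or the end if $i=r$. The twist $\tau_{c_i}$ fixes the vertex at which $c_i$ is visited, so the pieces join up to give a path from $\sigma$ to $f\sigma$ of the same length. Thus
$$\|f\|\leq d(\sigma,f\sigma)\leq N+38n,$$
and so $\|f\|_Q\geq\lambda\|f\|$. In particular $d(\mu,f^p\mu)<d_Q(\mu,f^p\mu)$ for $\mu\in\PP_Q$ and large $p$, and $\PP_Q$ is not convex. \done

\sect{\S5. Proofs of Corollaries \ref{planar} and \ref{all}.}

For Corollary \ref{planar}, the two sides $Y_1$ and $Y_2$ of $\alpha$ have complexity at least $\kappa_0$. By Theorem \ref{main}, there are vertices $\mu$ and $\nu$ of $\PP_\alpha$ with $d(\mu,\nu)<d_\alpha(\mu,\nu)$. In each $\PP(Y_i)$, join the restrictions of $\mu$ and $\nu$ by a geodesic. The product of these two geodesics is a grid in $\PP_\alpha$. Its rows and columns are geodesics of $\PP(\Sigma)$, by the result of [ALPS] quoted in \S1. Any path in the grid between the corners $\mu$ and $\nu$ has length at least $d_\alpha(\mu,\nu)$, so the grid is not convex. \done

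For Corollary \ref{all}, let $\Sigma$ have genus $g$ and $b$ holes. With finitely many exceptions, $2g+b\geq2\kappa_0+4$. Cutting along $g$ suitable curves leaves a planar surface with $2g+b$ holes, and one further curve divides this into two pieces of complexity at least $\kappa_0$. By Theorem \ref{main}, the resulting stratum $\PP_Q$ is not convex.

Take a geodesic with endpoints in $\PP_Q$ and with a vertex $\nu$ omitting some $\alpha\in Q$. The powers of $\tau_\alpha$ fix the endpoints and send $\nu$ to infinitely many different vertices. They therefore give infinitely many geodesics with the same endpoints. \done

\sect{\S6. A proof of Theorem \ref{quartet}.}

An intersection of totally geodesic subgraphs is totally geodesic, so it is enough to treat a single curve $\alpha$. We average the forgetful projections of [ALPS] over all choices of holes.

Let $A$ and $B$ now denote the sets of holes on the two sides of $\alpha$, and choose $a\in A$ and $b\in B$. Capping the holes of $B-b$ with discs turns $\Sigma$ into a copy of the side containing $A$, with $b$ in the role of $\alpha$. Capping takes pants decompositions to pants decompositions. An elementary move becomes trivial if one of its four blocks is entirely capped, and otherwise remains an elementary move. Doing the same with $A-a$, we obtain a retraction $r_{a,b}$ from the vertices of $\PP(\Sigma)$ to those of $\PP_\alpha$. It takes each edge to a path with at most one edge in each factor.

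Consider an edge with blocks $V_1,\dots,V_4$, and put $u_i=|V_i\cap A|$ and $v_i=|V_i\cap B|$. If $b\in V_i$, its image in the first factor has quartet length
$$(u_i+|B|)\prod_{j\neq i}u_j,$$
and this vanishes exactly when the image is trivial. A proportion $v_i/|B|$ of the choices of $b$ lie in $V_i$. Adding the two factors and averaging over $a$ and $b$, the mean quartet length of the image is
$$\prod_j u_j+\sum_i v_i\prod_{j\neq i}u_j+\prod_j v_j+\sum_i u_i\prod_{j\neq i}v_j.$$
These are some of the terms in the expansion of $\prod_j(u_j+v_j)$, which is the quartet length of the original edge. So the mean length of an edge does not increase.

If an edge has just one endpoint in $\PP_\alpha$, then two of its blocks lie in $A$ and two lie in $B$, and the mean is zero. Thus any path with endpoints in $\PP_\alpha$ which leaves $\PP_\alpha$ is strictly shortened by some $r_{a,b}$, and is not a geodesic. \done

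With unit edge lengths, the same retractions give $d\leq d_\alpha\leq2d$ on $\PP_\alpha$. So for every curve as in Corollary \ref{planar}, the supremum of $d_\alpha/d$ lies between $\lambda$ and $2$.

\sect{References.}

\setlength{\parindent}{0em}
\setlength{\parskip}{0.5em}

[A] J. Aramayona, \textit{Simplicial embeddings between pants graphs} : Geometriae Dedicata \textbf{144} (2010) 115--128.

[ALPS] J. Aramayona, C. Lecuire, H. Parlier, K. J. Shackleton, \textit{Convexity of strata in diagonal pants graphs of surfaces} : Publicacions Matem\`atiques \textbf{57} (2013) 219--237.

[APS1] J. Aramayona, H. Parlier, K. J. Shackleton, \textit{Totally geodesic subgraphs of the pants complex} : Mathematical Research Letters \textbf{15} (2008) 309--320.

[APS2] J. Aramayona, H. Parlier, K. J. Shackleton, \textit{Constructing convex planes in the pants complex} : Proceedings of the American Mathematical Society \textbf{137} (2009) 3523--3531.

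[Be] J. A. Behrstock, \textit{Asymptotic geometry of the mapping class group and Teichm\"uller space} : Geometry \& Topology \textbf{10} (2006) 1523--1578.

[Br] J. F. Brock, \textit{The Weil-Petersson metric and volumes of $3$-dimensional hyperbolic convex cores} : Journal of the American Mathematical Society \textbf{16} (2003) 495--535.

[CLM] M. Clay, C. J. Leininger, J. Mangahas, \textit{The geometry of right-angled Artin subgroups of mapping class groups} : Groups, Geometry, and Dynamics \textbf{6} (2012) 249--278.

[E] J. L. Est\'evez, \textit{Large flats in the pants graph} : arXiv:1306.3170.

[HT] A. E. Hatcher, W. P. Thurston, \textit{A presentation for the mapping class group of a closed orientable surface} : Topology \textbf{19} (1980) 221--237.

[LTZ] M. Li, J. Tromp, L. Zhang, \textit{On the nearest neighbour interchange distance between evolutionary trees} : Journal of Theoretical Biology \textbf{182} (1996) 463--467.

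[Man] J. Mangahas, \textit{A recipe for short-word pseudo-Anosovs} : American Journal of Mathematics \textbf{135} (2013) 1087--1116.

[MM] H. A. Masur, Y. N. Minsky, \textit{Geometry of the complex of curves II: Hierarchical structure} : Geometric and Functional Analysis \textbf{10} (2000) 902--974.

[P] L. Pournin, \textit{The diameter of associahedra} : Advances in Mathematics \textbf{259} (2014) 13--42.

[STT] D. D. Sleator, R. E. Tarjan, W. P. Thurston, \textit{Short encodings of evolving structures} : SIAM Journal on Discrete Mathematics \textbf{5} (1992) 428--450.

[TZ] S. J. Taylor, A. Zupan, \textit{Products of Farey graphs are totally geodesic in the pants graph} : Journal of Topology and Analysis \textbf{8} (2016) 287--311.

[W] S. A. Wolpert, \textit{Geometry of the Weil-Petersson completion of Teichm\"uller space} : Surveys in Differential Geometry VIII, International Press (2003) 357--393.

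\end{document}
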